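\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EFml}{\ensuremath{\mathrm{EF}_1^1}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\conv}{conv}

\title{Achieving Ex-ante and Ex-post Fairness with Only $n$ Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ agents with additive utilities over $m$ items, Aziz (2020) constructed an ex-ante envy-free and SD-efficient lottery over at most $(m+n)^2$ allocations, each envy-free up to one item (EF1). The best bound known for an envy-free lottery over EF1 allocations, even without efficiency, is $n(n-1)+1$. We prove that $n$ allocations suffice, with SD-efficiency. This is optimal. We then remove additivity. For arbitrary monotone utilities, there is an exactly envy-free lottery over at most $n$ complete allocations, each envy-free up to one added and one removed item. Under binary marginal utilities these allocations are EF1. Two impossibility results explain the form of these guarantees. Ex-ante SD-envy-freeness with SD-efficiency can require $\Omega(m/\log m)$ allocations for three agents, and an envy-free lottery over $n$ EF1 allocations need not exist for subadditive utilities. Our theorems are existence results and do not give algorithms that are polynomial in $n$.
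\end{abstract}

\section{Introduction}

A lottery can treat agents equally when no single allocation of indivisible items does. It is more convincing if each of its outcomes is nearly fair, and it is easier to publish and verify if it has few outcomes. How few are enough? For which utilities does such a lottery exist?

Suppose that $n$ agents all want a single item. To avoid envy, each of them must win with probability $1/n$, so the lottery has $n$ outcomes. One might expect many items and conflicting preferences to call for many more, since envy-freeness consists of $n(n-1)$ inequalities. We show that the single item is already the worst case.

For additive utilities, \citet{FSV20} proved that ex-ante envy-freeness is compatible with ex-post envy-freeness up to one item (EF1). The PS-Lottery Algorithm of \citet{Aziz20} achieves both in polynomial time by implementing the probabilistic serial rule (see also \citep{AFSV24}). Its guarantees hold in the stochastic dominance (SD) sense, and its version for weak preferences is SD-efficient. It uses at most $(n\ceil{m/n})^2$ allocations, which can be reduced to $nm+1$. The existence result has since been extended to mixtures of goods and chores~\citep{ABL+26}. \citet{PV26} derived these existence results from theorems on subsidies, and obtained a bound of $n(n-1)+1$ allocations from Carath\'eodory's theorem. A bound of $n$ was known for the weaker ex-ante requirement of proportionality, with share-based ex-post guarantees~\citep{BEF22}.

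Less is known without additivity. Exact ex-ante envy-freeness with ex-post EF1 is available for special classes, including multi-demand~\citep{HSV24}, matroid rank~\citep{BEF21} and Boolean~\citep{SV26} utilities. For subadditive utilities, \citet{FMNP24} obtained ex-ante $1/2$-envy-freeness with ex-post EF1 and $1/2$-EFX. For monotone utilities, \citet{KPV+25} obtained ex-ante $1/2$-envy-freeness with EFX allocations that leave items unallocated.

We prove two main results. In both, every item is allocated and ex-ante envy-freeness is exact.
\begin{enumerate}
\item For additive utilities, there is an envy-free lottery over \emph{at most $n$} allocations that is ex-post SD-EF1 and both ex-ante and ex-post SD-efficient (Theorem~\ref{th:additive}). The bound $n$ also replaces $n(n-1)+1$ in the general reduction of \citeauthor{PV26} (Theorem~\ref{th:reduction}), so it extends to EF1 lotteries for goods and chores.
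\item For \emph{arbitrary monotone} utilities, there is an envy-free lottery over at most $n$ allocations that are envy-free up to one added and one removed item (\EFml). The bundles can be required to be intervals in any prescribed order of the items (Theorem~\ref{th:monotone}). Under binary marginals, the allocations are EF1 (Theorem~\ref{th:binary}).
\end{enumerate}

Compared with the PS-Lottery Algorithm, the first result gives up two things. Ex-ante envy-freeness holds for the given utilities rather than in the SD sense, and we have no algorithm that is polynomial in $n$. The former concession is necessary: an SD-envy-free and SD-efficient lottery may need $\Omega(m/\log m)$ outcomes for three agents (Theorem~\ref{th:sd}). The natural common strengthening of our two results would be an envy-free lottery over $n$ EF1 allocations for all monotone utilities. We show that it is false (Theorem~\ref{th:three}). We do not settle whether EF1 can be achieved for all monotone utilities when the number of outcomes is unrestricted.

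Our first result comes from adjusting welfare weights until all agents need nearly the same subsidy in expectation. This replaces $n(n-1)$ inequalities by a condition in $n-1$ dimensions. Fixed points over weights or prices have a long history in the study of envy-freeness~\citep{Var74,HZ79,CT21}. The link between lotteries and subsidies for rescaled utilities is due to \citet{PV26}. We also use the representative agents of \citet{Aziz20} and the rounds of maximum weight matchings of \citet{BDN+20}.

Our second result rounds a connected cake division. Such roundings have been used to find deterministic allocations~\citep{BCF+22,Iga23,DI26}, and so have expected utilities of random bundles~\citep{BV25,DF25,Bal26}. We round all cuts with one common random shift, as in the Lov\'asz extension.

\section{Preliminaries}

There is a set $N$ of $n$ agents and a non-empty set $O=\{o_1,\ldots,o_m\}$ of items. Agent $i$ has a utility function $u_i:2^O\to\R$ with $u_i(\emptyset)=0$. It is \emph{monotone} if $S\subseteq T$ implies $u_i(S)\le u_i(T)$, \emph{subadditive} if $u_i(S\cup T)\le u_i(S)+u_i(T)$, and \emph{additive} if $u_i(S)=\sum_{o\in S}u_i(o)$. Utilities are monotone unless stated otherwise. Throughout, let
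\[V=1+\max_{i,S,T}|u_i(S)-u_i(T)|.\]

An \emph{allocation} $A=(A_i)_{i\in N}$ is a partition of $O$ into possibly empty bundles. A \emph{lottery} is a probability distribution over allocations. Its \emph{outcomes} are the allocations of positive probability, and its \emph{size} is their number. It has a property \emph{ex-post} if all its outcomes do.

\paragraph{Fairness Properties}
The envy of $i$ towards $j$ in a lottery is $e_{ij}=\E[u_i(A_j)-u_i(A_i)]$. The lottery is \emph{ex-ante envy-free (EF)} if $e_{ij}\le0$ for all $i,j$. An allocation is \emph{EF$k$} if for all $i,j$ there is a set $Y$ of at most $k$ items with $u_i(A_i)\ge u_i(A_j\setminus Y)$. It is \EFml{}~\citep{BK19} if for all $i,j$ there are sets $X,Y\subseteq O$ of at most one item each with
\[u_i(A_i\cup X)\ge u_i(A_j\setminus Y).\]

\paragraph{Stochastic Dominance}
Suppose that utilities are additive. A \emph{fractional allocation} is a non-negative $n\times m$ matrix whose columns sum to one. A lottery induces the fractional allocation $p_{i,o}=\Pr[o\in A_i]$. For $x,y\in\R_{\ge0}^O$, write $x\succsim_i y$ if
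\[\sum_{o:\,u_i(o)\ge t}x_o\ \ge \sum_{o:\,u_i(o)\ge t}y_o\qquad\text{for all }t\in\R,\]
and $x\succ_i y$ if, in addition, one of these inequalities is strict. We identify a bundle with its indicator vector.

A fractional allocation $p$ is \emph{SD-EF} if $p_i\succsim_i p_j$ for all $i,j$. It is \emph{SD-efficient} if no fractional allocation $p'$ has $p'_i\succsim_i p_i$ for all $i$ and $p'_i\succ_i p_i$ for some $i$. A lottery has these properties ex-ante if its fractional allocation does. An allocation is \emph{SD-EF1} if for all $i,j$ with $A_j\ne\emptyset$, some $o\in A_j$ satisfies $A_i\succsim_i A_j\setminus\{o\}$. SD-EF implies EF, and SD-EF1 implies EF1.

\paragraph{Subsidies}
Let $\lambda\in\R_{>0}^N$. A vector $s\in\R^N$ is a \emph{$\lambda$-subsidy} for an allocation $A$ if
\begin{equation}\label{eq:subsidy}
\lambda_i\bigl(u_i(A_j)-u_i(A_i)\bigr)\le s_i-s_j\qquad\text{for all }i,j\in N.
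\end{equation}
If such a vector exists, $A$ is \emph{$\lambda$-envy-freeable}. By the characterization of \citet{HS19}, this happens if and only if
\begin{equation}\label{eq:perm}
\sum_{i\in N}\lambda_iu_i(A_i)\ge\sum_{i\in N}\lambda_iu_i(A_{\pi(i)})\qquad\text{for every permutation $\pi$ of $N$.}
\end{equation}
The characterization is duality for the assignment problem, so it holds for arbitrary utilities. Subsidies appear only in our proofs; the lotteries involve no payments.

\section{The Equal-Subsidy Lottery}

In this section, utilities need not be monotone. If all outcomes of a lottery have $\lambda$-subsidies for the same $\lambda$, and all agents have the same expected subsidy, then averaging \eqref{eq:subsidy} shows that the lottery is EF. The next lemma finds weights at which this holds approximately.

\begin{lemma}\label{lem:fixed}
Let $\varepsilon>0$, $\delta=\varepsilon/(\varepsilon+V)$ and $\Lambda=[\delta,1]^N$. For each $\lambda\in\Lambda$, let $F(\lambda)$ be a non-empty set of $\lambda$-envy-freeable allocations. Suppose that $\{\lambda\in\Lambda: A\in F(\lambda)\}$ is closed for every allocation $A$. Then for some $\lambda\in\Lambda$ there is a lottery over at most $n$ members of $F(\lambda)$ with $e_{ij}\le\varepsilon$ for all $i,j$.
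\end{lemma}

\begin{proof}
Let $H=\{s\in[-V,V]^N:\sum_is_i=0\}$, a compact convex set of dimension $n-1$. For $\lambda\in\Lambda$, inequality \eqref{eq:subsidy} shows that any two entries of a $\lambda$-subsidy differ by at most $V$. Subtracting the mean entry therefore gives a $\lambda$-subsidy in $H$. Hence
\[S(\lambda)=\{s\in H: s\text{ is a $\lambda$-subsidy for some }A\in F(\lambda)\}\]
is non-empty. The graph of $S$ is a finite union of compact sets, one for each allocation. By Carath\'eodory's theorem, each point of $\conv S(\lambda)$ is a convex combination of $n$ points of $S(\lambda)$. It follows that the graph of $\lambda\mapsto\conv S(\lambda)$ is compact as well.

Define a continuous map $f:H\to\Lambda$ by
\[f_i(s)=\min\Bigl\{1,\ \delta+\frac{s_i-\min_ks_k}{\varepsilon}\Bigr\}.\]
The correspondence $(\lambda,s)\mapsto\{f(s)\}\times\conv S(\lambda)$ on $\Lambda\times H$ has a closed graph and non-empty convex values. Kakutani's theorem gives a pair with $\lambda=f(s)$ and $s\in\conv S(\lambda)$. Write $s=\sum_{\ell=1}^nq_\ell s^\ell$, where $q$ is a probability vector and $s^\ell$ is a $\lambda$-subsidy for $A^\ell\in F(\lambda)$. Consider the lottery that selects $A^\ell$ with probability $q_\ell$. Averaging \eqref{eq:subsidy} yields
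\begin{equation}\label{eq:avg}
\lambda_ie_{ij}\le s_i-s_j\qquad\text{for all }i,j.
\end{equation}

Let $k$ minimize $s_k$. Then $\lambda_k=\delta$, so \eqref{eq:avg} gives $s_i-s_k\le-\delta e_{ki}\le\delta V$ for every $i$. Since $\delta+\delta V/\varepsilon=1$, the truncation in $f$ has no effect, and $s_i-s_k=\varepsilon(\lambda_i-\delta)$. A second use of \eqref{eq:avg} gives
\[\lambda_ie_{ij}\le s_i-s_j\le s_i-s_k\le\varepsilon\lambda_i.\]
Dividing by $\lambda_i>0$ completes the proof.
\end{proof}

The following theorem has the same hypothesis as the reduction of \citet{PV26}, and lowers its size bound from $n(n-1)+1$ to $n$.

\begin{theorem}\label{th:reduction}
Let $\mathcal F$ be a set of allocations that contains a $\lambda$-envy-freeable allocation for every $\lambda\in\R_{>0}^N$. Then there is an ex-ante EF lottery over at most $n$ members of $\mathcal F$.
\end{theorem}

\begin{proof}
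Let $F(\lambda)$ consist of all $\lambda$-envy-freeable members of $\mathcal F$. The closedness condition of Lemma~\ref{lem:fixed} follows from \eqref{eq:perm}. Apply the lemma along a sequence $\varepsilon\to0$. There are finitely many tuples $(A^1,\ldots,A^n)$, so along a subsequence the tuple is constant and the probability vectors converge. The limit lottery is EF.
\end{proof}

When additive utilities may take both signs, EF1 allows the removal of one item from either of the two bundles being compared. \citet{ALMS25} proved that every such instance has an allocation that is EF1 and envy-freeable with unit weights. Rescaling the utilities does not change which allocations are EF1, so Theorem~\ref{th:reduction} applies.

\begin{corollary}\label{cor:mixed}
For additive utilities of arbitrary signs, there is an ex-ante EF and ex-post EF1 lottery of size at most $n$.
\end{corollary}

\begin{remark}
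For non-negative additive utilities and fixed $n$, such a lottery can be computed in polynomial time. Applied to the utilities $\lambda_iu_i$, the iterated matching algorithm of \citet{BDN+20} returns an EF1 and $\lambda$-envy-freeable allocation. With a fixed tie-breaking order on matchings, its output depends only on the signs of at most $(m+n)^{2n}$ linear forms in $\lambda$, each comparing two matchings. Enumerating the faces of this hyperplane arrangement gives a polynomial-size family $\mathcal F$ as in Theorem~\ref{th:reduction}. We then solve one linear program for each $n$-tuple of its members.
\end{remark}

\section{Adding Efficiency}

A mixture of SD-efficient allocations need not be SD-efficient. To obtain efficiency, we use the fact that all outcomes in Lemma~\ref{lem:fixed} belong to the same set $F(\lambda)$. We choose this set to consist of the optimal solutions of one assignment problem.

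\begin{theorem}\label{th:additive}
For non-negative additive utilities, there is a lottery of size at most $n$ that is ex-ante EF, ex-post SD-EF1, and both ex-ante and ex-post SD-efficient. For every $n$, the bound on the size is optimal.
\end{theorem}

\begin{proof}
A single item that all agents value shows optimality, so we turn to existence.

Let $c=\ceil{m/n}$. Add $cn-m<n$ dummy items of utility zero to obtain a set $O'$. Agent $i$ has one representative $(i,t)$ for each round $t\in\{1,\ldots,c\}$. An \emph{assignment} is a bijection $\mu$ from the representatives to $O'$ that uses dummy items only in round $c$. It induces the allocation in which each agent receives the real items of her representatives.

Fix $\varepsilon>0$, and let $\delta$ and $\Lambda$ be as in Lemma~\ref{lem:fixed}. Choose $\gamma\in(0,1]$ no larger than any positive difference $u_i(o)-u_i(o')$ with $o,o'\in O'$. Put $\theta=\delta\gamma/(2V)<1$. For $\lambda\in\Lambda$, define the weight of an assignment by
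\[W_\lambda(\mu)=\sum_{i\in N}\sum_{t=1}^c\theta^t\lambda_i\,u_i(\mu(i,t)).\]
Let $F(\lambda)$ be the set of allocations induced by assignments of maximum weight. As $W_\lambda$ is linear in $\lambda$, each set $\{\lambda:A\in F(\lambda)\}$ is a finite union of closed sets. We prove three claims.

\medskip\noindent\emph{Claim 1: every member of $F(\lambda)$ is $\lambda$-envy-freeable.}
Let $\mu$ have maximum weight. Permuting the items of one round gives another assignment. So for every round $t$ and permutation $\pi$,
\[\sum_i\lambda_iu_i(\mu(i,t))\ge\sum_i\lambda_iu_i(\mu(\pi(i),t)).\]
Summing over $t$ gives \eqref{eq:perm}.

\medskip\noindent\emph{Claim 2: every member of $F(\lambda)$ is SD-EF1.}
Let $\mu$ have maximum weight, and let $A$ be the induced allocation. Suppose that $u_i(\mu(i,t))<u_i(\mu(j,t+1))$ for some $i,j$ and $t<c$. The first item is real because $t<c$, and the second because it has positive utility. Exchanging them therefore gives an assignment. The weight increases by at least $\theta^t\delta\gamma-\theta^{t+1}V>0$, a contradiction. Hence $\mu(j,t+1)\mapsto\mu(i,t)$ maps $A_j\setminus\{\mu(j,1)\}$ injectively into $A_i$, and sends each item to one that $i$ values at least as much. The item $\mu(j,1)$ is real whenever $A_j\neq\emptyset$, so the claim follows.

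\medskip\noindent\emph{Claim 3: every lottery over $F(\lambda)$ is ex-ante SD-efficient.}
Choose a maximum weight assignment for each outcome, and let $z$ be the corresponding mixture of permutation matrices. With $W_\lambda$ extended linearly to matrices, $W_\lambda(z)$ equals the maximum weight. The fractional allocation of the lottery is $p_{i,o}=\sum_tz_{(i,t),o}$.

Suppose that $p'_i\succsim_ip_i$ for all $i$, strictly for some $i$. Each row sum of $p'$ is at least that of $p$, and both matrices have total mass $m$. So the row sums agree. List the mass of $p_i$ and of $p'_i$ in decreasing order of $u_i$, and match equal quantiles. This transforms $p_i$ into $p'_i$ by moving a fraction $K_i(o,o')$ of the mass at $o$ to $o'$, where $K_i(o,o')>0$ only if $u_i(o')\ge u_i(o)$. If $p'_i\succ_ip_i$, a positive amount of mass moves to a strictly better item. Put
\[z'_{(i,t),o'}=\sum_{o\in O}z_{(i,t),o}\,K_i(o,o')\qquad(o'\in O),\]
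and let $z'$ agree with $z$ on the dummy items. Then $z'$ is bistochastic, uses dummy items only in round $c$, and satisfies $W_\lambda(z')>W_\lambda(z)$. By Birkhoff's theorem, $z'$ is a mixture of assignments. One of them exceeds the maximum weight, which is a contradiction.

\medskip
By Claim 1, Lemma~\ref{lem:fixed} gives allocations $A^1,\ldots,A^n$ in a common set $F(\lambda)$ and a lottery over them with envy at most $\varepsilon$. By Claims 2 and 3, these allocations are SD-EF1 and \emph{every} lottery over them is ex-ante SD-efficient. In particular, each $A^\ell$ is SD-efficient. These properties depend only on the tuple $(A^1,\ldots,A^n)$. Now let $\varepsilon\to0$ along a sequence on which the tuple is constant and the probabilities converge. The limit lottery has all the required properties.
\end{proof}

\section{Monotone Utilities}

Theorem~\ref{th:reduction} does not yield EF1 for general utilities, since an allocation that is both EF1 and envy-freeable need not exist for three submodular agents~\citep{PV26}. We instead construct a lottery in which each agent's bundle varies very little. Call an allocation \emph{connected} if each bundle is an interval in the order $o_1,\ldots,o_m$. This order may be chosen arbitrarily.

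We use the following extension of the KKM lemma, stated for the simplex $\Delta=\{x\in\R_{\ge0}^n:\sum_jx_j=m\}$.

\begin{lemma}[\citet{Gale84}]\label{lem:gale}
Let $C_{ij}\subseteq\Delta$ be closed for $i,j\in\{1,\ldots,n\}$. Suppose that for every $i$ and $x\in\Delta$ there is a $j$ with $x_j>0$ and $x\in C_{ij}$. Then $\bigcap_iC_{i,\pi(i)}\ne\emptyset$ for some permutation $\pi$.
\end{lemma}

\begin{theorem}\label{th:monotone}
For arbitrary monotone utilities, there is a lottery of size at most $n$ that is ex-ante EF, ex-post \EFml{} and ex-post connected. Moreover, $|A_i\setminus A'_i|\le1$ for every agent $i$ and any two outcomes $A,A'$.
\end{theorem}

\begin{proof}
For $x\in\Delta$, put $y_0=0$ and $y_j=x_1+\cdots+x_j$. For $\tau\in[0,1)$ and $j\in\{1,\ldots,n\}$, let
\[B_j(x,\tau)=\{o_k:\floor{y_{j-1}+\tau}<k\le\floor{y_j+\tau}\}.\]
These $n$ intervals partition $O$. As $\tau$ runs through $[0,1)$, the two outer cuts stay at $0$ and $m$. Each of the $n-1$ inner cuts moves at most once, by one position to the right. So for fixed $x$ there are at most $n$ partitions. Also, $B_j$ loses at most one item on the left and gains at most one on the right, so
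\begin{equation}\label{eq:close}
|B_j(x,\tau)\setminus B_j(x,\tau')|\le1\qquad\text{for all }\tau,\tau'\in[0,1).
\end{equation}

Let $U_{ij}(x)=\int_0^1u_i(B_j(x,\tau))\,d\tau$. The set of $\tau\in[0,1)$ with $\floor{y+\tau}\ne\floor{y'+\tau}$ has measure at most $|y-y'|$, so $U_{ij}$ is continuous. Thus the sets
\[C_{ij}=\{x\in\Delta:U_{ij}(x)\ge U_{ik}(x)\text{ for all }k\}\]
are closed. We have $U_{ij}\ge0$ everywhere, and $U_{ij}(x)=0$ if $x_j=0$. So $\max_jU_{ij}(x)$ is attained at some $j$ with $x_j>0$. Lemma~\ref{lem:gale} gives a point $x$ and a permutation $\pi$ with $x\in C_{i,\pi(i)}$ for all $i$.

Draw $\tau$ uniformly and set $A_i=B_{\pi(i)}(x,\tau)$. This lottery has size at most $n$ and connected outcomes. It is ex-ante EF by the choice of $x$ and $\pi$, and the last assertion of the theorem is \eqref{eq:close}.

Finally, fix an outcome $A$ and agents $i,j$. Let $A^+$ be an outcome maximizing $u_i(A_i^+)$, and let $A^-$ be an outcome minimizing $u_i(A_j^-)$. The sets $X=A_i^+\setminus A_i$ and $Y=A_j\setminus A_j^-$ have at most one item each, and they satisfy $A_i\cup X\supseteq A_i^+$ and $A_j\setminus Y\subseteq A_j^-$. By monotonicity,
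\begin{equation}\label{eq:chain}
u_i(A_i\cup X)\ge u_i(A_i^+)\ge U_{i,\pi(i)}(x)\ge U_{i,\pi(j)}(x)\ge u_i(A_j^-)\ge u_i(A_j\setminus Y).
\end{equation}
Hence $A$ is \EFml.
\end{proof}

\begin{remark}
If no item has marginal utility above $1$, then \eqref{eq:chain} bounds ex-post envy by $2$, for any number of agents. If utilities are subadditive, then $U_{i,\pi(i)}(x)\ge\frac1n\sum_jU_{ij}(x)\ge u_i(O)/n$. The lottery is then ex-ante proportional, and in every outcome each agent reaches her proportional share after adding at most one item.
\end{remark}

\begin{remark}
The functions $U_{ij}$ are affine once the integer parts of the cuts and the order of their fractional parts are fixed. For fixed $n$, the lottery can therefore be computed exactly in polynomial time from value queries, by solving one linear program for each such cell and each $\pi$.
\end{remark}

\section{Impossibility Results}

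We give two limits on Theorem~\ref{th:additive}, followed by two on Theorem~\ref{th:monotone}. The first shows that ex-ante EF cannot be strengthened to ex-ante SD-EF in Theorem~\ref{th:additive}. It applies to every implementation of the probabilistic serial rule, whatever its ex-post properties.

\begin{theorem}\label{th:sd}
For every $m\ge2$ there is an additive instance with three agents and $m$ items in which every ex-ante SD-EF and ex-ante SD-efficient lottery has a size $K$ with $(3\sqrt K)^K\ge2^{m-1}$. In particular, $K=\Omega(m/\log m)$.
\end{theorem}

\begin{proof}
Let $a(t)=1$ for odd $t$ and $a(t)=2$ for even $t$. Agent $3$ ranks the items strictly by index. The ranking of agent $a\in\{1,2\}$ is obtained from hers by exchanging $o_{t-1}$ and $o_t$ for each $t\in\{2,\ldots,m\}$ with $a(t)=a$:
\begin{align*}
1:&\quad o_1,\ o_3,\ o_2,\ o_5,\ o_4,\ \ldots\\
2:&\quad o_2,\ o_1,\ o_4,\ o_3,\ o_6,\ \ldots\\
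3:&\quad o_1,\ o_2,\ o_3,\ o_4,\ o_5,\ \ldots
\end{align*}
Let $p$ be SD-EF and SD-efficient, and set $p_{i,o_0}=0$. Agents $a(t)$ and $3$ have the same set of $t$ best items. For $t\ge2$, they also have the same set of $t-2$ best items. SD-EF requires them to receive equal amounts of each of these sets, so
\begin{equation}\label{eq:block}
p_{a(t),o_{t-1}}+p_{a(t),o_t}=p_{3,o_{t-1}}+p_{3,o_t}\qquad(1\le t\le m).
\end{equation}
The two sides sum to at most $2$, so each is at most $1$.

Suppose that $p_{a(t),o_{t-1}}>0$ for some $t\ge2$. Then $p_{a(t),o_t}<1$, so another agent holds part of $o_t$. Only agent $a(t)$ prefers $o_t$ to $o_{t-1}$. The two agents could thus trade equal amounts of these items and both gain, contrary to SD-efficiency. Hence $p_{a(t),o_{t-1}}=0$ for all $t$. For $t\le m-1$, it follows that $o_t$ is shared only by agents $a(t)$ and $3$. With $d_t=p_{3,o_t}$, equation \eqref{eq:block} becomes
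\[d_0=0,\qquad 2d_t+d_{t-1}=1\quad(1\le t\le m-1).\]
By induction, $2^td_t$ is an odd integer for $1\le t\le m-1$.

Suppose that a lottery with probability vector $q\in\R^K$ induces $p$. Let $b_t\in\{0,1\}^K$ indicate the outcomes in which agent $3$ receives $o_t$, and let $b_0=0$. The linear system
\[(2b_t+b_{t-1})\cdot x=1\qquad(1\le t\le m-1)\]
has the solution $q$, and every solution satisfies $b_t\cdot x=d_t$ for all $t\le m-1$. Its coefficients lie in $\{0,1,2,3\}$. Applying Cramer's rule to a non-singular submatrix of maximum order gives a solution $x$ and a positive integer $D$ with $Dx$ integral. Hadamard's inequality gives $D\le(3\sqrt K)^K$. Since $Dd_{m-1}=b_{m-1}\cdot Dx$ is an integer, $2^{m-1}$ divides $D$.
\end{proof}

Next, the $n$ outcomes cannot always be equally likely. In the language of repeated allocation~\citep{ILNN24}, $n$ rounds do not suffice for envy-freeness overall and EF1 in each round. The proof forces equal division of every item; \citet{BT25} showed that equal division need not be implementable by EF1 allocations.

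\begin{theorem}\label{th:uniform}
There is an additive instance with three agents and four items in which no uniform lottery over three EF1 allocations, with repetitions allowed, is ex-ante EF.
\end{theorem}

\begin{proof}
Take the following utilities, and suppose that such a lottery exists.
\begin{center}
\begin{tabular}{ccccc}
 &$a$&$b$&$c$&$d$\\\midrule
$1$&$64$&$16$&$4$&$1$\\
$2$&$64$&$16$&$1$&$4$\\
$3$&$1$&$4$&$64$&$16$
\end{tabular}
\end{center}
Count how often each agent receives each item. Each item is worth more than three times the total of all worse items, so agents compare vectors of counts lexicographically. Agents $1$ and $2$ must receive $a$ equally often, and at least as often as agent $3$. So everyone receives $a$ once. The same argument then applies to $b$, and after that to $c$ with agents $1$ and $3$. Finally, EF forces equal counts for $d$. Thus every agent receives every item exactly once.

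An EF1 allocation consists of a pair and two single items, and no holder of a single item prefers both items of the pair to her own. An agent can therefore receive her worst item only within a pair. So each agent holds the pair exactly once, and it then contains her worst item.

Consider the allocation in which agent $3$ receives $b$. She cannot hold $\{a,b\}$, since agent $1$ prefers both items to all others. So she holds $b$ alone. One of agents $1$ and $2$ holds the pair, which contains her worst item. The other cannot hold her own worst item alone, so the pair is $\{c,d\}$. Agent $3$ prefers both $c$ and $d$ to $b$, which violates EF1.
\end{proof}

We now show that \EFml{} cannot be replaced by EF1 in Theorem~\ref{th:monotone}, even if we retain only ex-ante EF and the size bound. By Theorem~\ref{th:reduction}, such an instance must have no EF1 and $\lambda$-envy-freeable allocation for some $\lambda$. \citet{PV26} found a three-agent, four-item instance with that weaker property.

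\begin{theorem}\label{th:three}
There is an instance with three agents, four items and monotone subadditive utilities in which no lottery of size at most three is ex-ante EF and ex-post EF1.
\end{theorem}

\begin{proof}
Let the agents be $0,1,2$ and the items be $c_0,c_1,c_2,d$, with indices taken modulo $3$. Define auxiliary values $w_i$ on single items and pairs as follows, for each $k$.
\begin{center}
\begin{tabular}{lcccc}
 &$\{c_k\}$&$\{d\}$&$\{c_k,d\}$&$\{c_{k+1},c_{k+2}\}$\\\midrule
$w_k$    &$0$ &$1$&$8$  &$0$\\
$w_{k+1}$&$2$ &$1$&$100$&$100$\\
$w_{k+2}$&$10$&$1$&$0$  &$100$
\end{tabular}
\end{center}
Thus agent $i$ ranks the items $c_{i+1},c_{i+2},d,c_i$ from best to worst. Give the six pairs $T$ distinct numbers $r(T)\in\{1,\ldots,6\}$. For an integer $M\ge10$, put $C=M^6+100$ and
\[u_i(S)=\begin{cases}C+w_i(S)&\text{if }|S|=1,\\ C+w_i(S)+M^{r(S)}&\text{if }|S|=2,\\ 2C&\text{if }|S|\ge3.\end{cases}\]
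These utilities are monotone. They are subadditive because all non-empty bundles have values in $[C,2C]$. An allocation is EF1 exactly when it consists of a pair and two single items, and no holder of a single item prefers both items of the pair to her own. This condition does not depend on $M$.

For an EF1 allocation $A$, let
\[g_{ij}(A)=w_i(A_j)+w_j(A_i)-w_i(A_i)-w_j(A_j).\]
The terms $C$ and $M^{r(S)}$ are common to all agents, so $e_{ij}+e_{ji}=\E[g_{ij}(A)]$ in any lottery over EF1 allocations.

\medskip\noindent\emph{Claim: if a non-empty set of EF1 allocations all contain the same pair $T$, with a different holder in each, then for some $i,j$ the sum of $g_{ij}$ over this set is positive.}

The auxiliary values are cyclically symmetric, so we may assume that $T$ is $\{c_1,c_2\}$ or $\{c_0,d\}$. In the first case, $T$ consists of the two best items of agent $0$, so she must hold it. The set then has one member, and $g_{01}\ge100-10>0$.

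In the second case, agent $1$ cannot hold $c_1$ alone, and agent $2$ cannot hold $c_2$ alone. Listing the bundles of agents $0,1,2$ in order, the possible allocations are
\[X^0=(T,c_2,c_1),\qquad X^1=(c_2,T,c_1),\qquad X^2=(c_1,c_2,T).\]
We have $g_{02}(X^0)=g_{02}(X^2)=0$ and $g_{02}(X^1)=6$. This settles the claim if the set contains $X^1$. Otherwise, choose a member $X^h$, where $h\in\{0,2\}$. Then $g_{1h}(X^h)\ge100-10-8$. There is at most one other member, and it has $g_{1h}\ge-20$. This proves the claim.

\medskip
Suppose that an EF lottery over at most three EF1 allocations exists for arbitrarily large $M$. Let $z_i$ be the expectation of the quantity that equals $M^{r(A_i)}$ when $A_i$ is a pair and $0$ otherwise. Then $z_0+z_1+z_2\ge M$. All auxiliary values lie in $[0,100]$, so EF gives $|z_i-z_j|\le100$. As $M\to\infty$, every $z_i$ therefore tends to infinity, and $z_i/z_j\to1$.

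For large $M$, each agent $i$ thus holds the pair in exactly one outcome $A^i$. Let $q_i$ be its probability. Pass to a subsequence on which $A^0,A^1,A^2$ are fixed, and let $r_i=r(A^i_i)$. Since $z_i=q_iM^{r_i}$, the vector $q$ converges to the uniform distribution on those $i$ that minimize $r_i$. The corresponding outcomes contain the same pair, with different holders. By the claim, $e_{ij}+e_{ji}$ has a positive limit for some $i,j$, contradicting EF. So every sufficiently large $M$ gives the required instance.
\end{proof}

Finally, for connected allocations the added item in Theorem~\ref{th:monotone} cannot be traded for any fixed number of removed items, whatever the size of the lottery.

\begin{theorem}\label{th:connected}
For every $k$, there is an instance with two agents and monotone subadditive utilities in which no lottery over connected EF$k$ allocations is ex-ante EF.
\end{theorem}

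\begin{proof}
The items are, in order, a set $L$ of $k+1$ items, an item $g$, and a set $R$ of $k+1$ items. With brackets denoting indicators, let
\begin{align*}
u_1(S)&=4\,[S\ne\emptyset]+[S\cap L\ne\emptyset]+3\,[S\supseteq R\cup\{g\}],\\
u_2(S)&=4\,[S\ne\emptyset]+[S\cap R\ne\emptyset]+3\,[S\supseteq L\cup\{g\}].
\end{align*}
These utilities are monotone, and they are subadditive because non-empty bundles have values in $[4,8]$.

Let $A$ be connected and EF$k$. If $A_1\supseteq R\cup\{g\}$, then $u_2(A_2)\le4$, while agent $2$ values $A_1$ at $5$ or more after any $k$ removals. So this case is impossible, and by symmetry so is $A_2\supseteq L\cup\{g\}$. Both bundles are therefore non-empty and worth at most $5$ to their holders.

The bundle without $g$ lies within $L$ or within $R$. So the bundle with $g$ contains $R\cup\{g\}$ or $L\cup\{g\}$, and by the previous paragraph it is worth at least $7$ to the agent who does not hold it. Hence $e_{12}+e_{21}\ge7+4-5-5>0$ in every lottery over such allocations.
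\end{proof}

\section{Binary Marginal Utilities}

A function $r:2^O\to\mathbb Z$ with $r(\emptyset)=0$ has \emph{binary marginals} if adding an item always increases it by $0$ or $1$. This class contains binary additive utilities, matroid rank functions and monotone Boolean utilities, and it allows items to be complements. Here the lottery of Theorem~\ref{th:monotone} is ex-post EF1, and it remains envy-free for any attitudes towards risk.

\begin{theorem}\label{th:binary}
Suppose that $u_i(S)=f_i(r_i(S))$, where $r_i$ has binary marginals and $f_i$ is non-decreasing with $f_i(0)=0$. Then there is a lottery of size at most $n$ that is ex-ante EF, ex-post EF1 and ex-post connected. It can be chosen independently of the functions $f_i$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{th:monotone} to $r_1,\ldots,r_n$, and let $R_{ij}=\E[r_i(A_j)]$. Then $R_{ii}\ge R_{ij}$. For any two outcomes $A,A'$,
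\[r_i(A_j)\le r_i(A_j\cap A'_j)+1\le r_i(A'_j)+1.\]
So $r_i(A_j)$ takes only the values $\floor{R_{ij}}$ and $\ceil{R_{ij}}$. It follows that $\E[u_i(A_j)]=\bar f_i(R_{ij})$, where $\bar f_i$ interpolates $f_i$ linearly between consecutive integers. As $\bar f_i$ is non-decreasing, the lottery is ex-ante EF for the utilities $u_i$.

Fix an outcome $A$ and agents $i,j$. By \eqref{eq:chain}, some set $Y$ of at most one item satisfies $r_i(A_j\setminus Y)\le R_{ij}$. The left side is an integer, so
\[r_i(A_j\setminus Y)\le\floor{R_{ij}}\le\floor{R_{ii}}\le r_i(A_i).\]
Applying $f_i$ shows that $A$ is EF1.
\end{proof}

\section{Conclusion}

For additive utilities, the worst-case size of an ex-ante EF and ex-post EF1 lottery is exactly $n$, and requiring SD-efficiency does not increase it. The same size suffices for all monotone utilities if EF1 is relaxed to \EFml, and at that size some relaxation is necessary.

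Two questions remain. The first is whether the lottery of Theorem~\ref{th:additive} can be found in time polynomial in both $n$ and $m$. The second is whether ex-ante EF and ex-post EF1 are compatible for all monotone utilities. By Theorems~\ref{th:three} and~\ref{th:connected}, a positive answer must sometimes use more than $n$ outcomes and must sometimes use disconnected bundles.

\end{document}
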